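\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{float}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage{hyperref}

\floatstyle{ruled}
\newfloat{algorithm}{tbp}{loa}
\floatname{algorithm}{Algorithm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\zero}{\mathbf{0}}

\title{A Short Analysis of Online and Streaming $k$-Submodular Maximization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Spaeh, Ene, and Nguyen gave a single-pass online algorithm for maximizing a
monotone $k$-submodular function with a cardinality constraint on each part.
Its approximation ratio is at least $1/4$ and approaches $0.3178$ for large
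budgets. We give a short, self-contained proof of this theorem, for the same
algorithm and parameters. The original analysis tracks a primal and a dual
potential and estimates how much a threshold changes in one iteration. We need
neither the potentials nor the estimate. We write down one elementary
inequality for each rank in a part, and add these inequalities using the
algorithm's own coefficients as multipliers. The same argument gives their
factor-two loss for non-monotone objectives when no part has more than half of
the total budget.
\end{abstract}

\section{Introduction}

We study the maximization of a $k$-submodular function $f$ over a stream of
items. The task is to form disjoint sets $S_1,\dots,S_k$ with $|S_a|\le n_a$
that make $f(S_1,\dots,S_k)$ large. Each item is seen once, and may be placed
in a part on arrival and disposed of later. Ad allocation is the standard
example: the parts are advertisers, the items are impressions, and $f$
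measures the value of the campaigns, which has diminishing returns.

\citet{spaeh25} solve this problem with one threshold per part. The threshold
is a combination, with exponentially growing coefficients, of the marginal
gains of the items in that part. Their main theorem shows that, for monotone
$f$, the algorithm has a ratio of at least $1/4$ that improves to $0.3178$ as
the budgets grow. Our aim is a simpler proof of this theorem.

\subsection{Our Contributions and Techniques}

\begin{table}[t]
\caption{Comparison of the two analyses. Numbers of results from
\citet{spaeh25} refer to the arXiv version throughout.}
\label{tb:compare}
\medskip
\centering\small
\begin{tabular}{|p{2.7cm}|p{5.6cm}|p{5cm}|}
\hline
\textbf{Step} & \textbf{\citet{spaeh25}} & \textbf{This paper}\\
\hline
Bounding the optimum & Four classes of items, treated together with the
thresholds (Lemma A.2) & One bound on the cost of a deletion, with no
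thresholds (Lemma~\ref{lem:linear})\\
\hline
Change in a threshold & Calculation with the rank of the new item
(Lemma A.4) & Not estimated\\
\hline
Bound for one part & Primal and dual potentials, compared in every iteration
(Lemma A.3) & Weighted sum of $n_a$ elementary inequalities
(Lemma~\ref{lem:part})\\
\hline
Ratio for\newline $n=\min_a n_a\ge4$ & $0.3178\,(1-0.7681/n)$ &
$0.3178\,(1-0.45/n)$\\
\hline
\end{tabular}
\end{table}

We prove the guarantee for all budgets, with the same dependence on the
parameters (Theorem~\ref{thm:mon}). Table~\ref{tb:compare} shows what changes
in the proof.

The main idea is to take the threshold apart by rank. If a number $w$ joins a
list whose $i$-th largest entry is $u_i$, then the sum of the $i$ largest
entries grows by at least $w-u_i$. Summed over the stream, this gives one
inequality for each $i$. The threshold is a non-negative combination of the
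$u_i$, so we take the same combination of these inequalities. A geometric sum
then turns the result into the bound we need. This replaces the two lemmas at
the core of the original analysis.

We also confine every use of submodularity to one lemma that does not involve
the thresholds. The rest of the proof is about lists of numbers, and it applies
unchanged to the non-monotone algorithm (Theorem~\ref{thm:nonmon}). The smaller
error term in Table~\ref{tb:compare} comes from a more direct estimate of the
same expression.

\subsection{Additional Related Work}

\paragraph{Linear objectives}
Exponentially weighted thresholds for free disposal are due to
\citet{feldman09}, whose analysis bounds the change in a threshold after each
allocation. \citet[Lemma 3]{dvorak14} give a short proof of that bound by
moving the new item to the front of the sorted list. Another line of analysis
integrates over weight levels \citep{devanur13}; see \citet{niazadeh26} for a
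recent account.

\paragraph{Monotone $k$-submodular}
Interpolating item by item between the optimum and the algorithm's solution is
a standard tool for $k$-submodular functions \citep{ward16,ohsaka15}.
\citet{ene22} gave an earlier online algorithm for our problem, with a ratio of
about $0.2953$ for large budgets.

\paragraph{Matroid constraints}
\citet{chakrabarti15} analyze streaming submodular maximization through the
marginal gains recorded on arrival, as we do. The constant $0.3178$ was
obtained by \citet{chan17} for uniform matroids of large rank and for partition
matroids, and by \citet{feldman22} for general matroids in the streaming model.
For general matroids, \citet{hajiaghayi26} show that it is nearly optimal for
one pass and near-linear memory.

\section{Preliminaries}

\paragraph{$k$-Submodular functions}
An \emph{allocation} is a tuple $\bX=(X_1,\dots,X_k)$ of disjoint subsets of
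the ground set $V$, and $\zero$ is the empty allocation. We write
$\bX\preceq\bY$ if $X_a\subseteq Y_a$ for every $a\in[k]$. If $\bX$ does not
contain item $t$, then $\Delta_{t,a}f(\bX)$ is the change in $f$ when $t$ is
added to $X_a$. We use the characterization of \citet{ward16} as our
definition: $f$ is $k$-submodular if, whenever $\bX\preceq\bY$ and $\bY$ does
not contain $t$,
\begin{align*}
\Delta_{t,a}f(\bX)&\ge\Delta_{t,a}f(\bY)\quad\text{for all }a
 &&\text{(orthant submodularity),}\\
\Delta_{t,a}f(\bX)+\Delta_{t,b}f(\bX)&\ge0\quad\text{for all }a\ne b
 &&\text{(pairwise monotonicity).}
\end{align*}
It is \emph{monotone} if all of its marginal gains are non-negative.

\paragraph{Problem definition}
The input is a non-negative $k$-submodular function $f$ and integer budgets
$n_1,\dots,n_k\ge1$. An allocation is feasible if $|X_a|\le n_a$ for all $a$,
and $\bS^*$ is a feasible allocation of maximum value. The items arrive in an
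arbitrary order, and we number them $1,\dots,m$ in that order. The algorithm
holds a feasible allocation at all times. An item that it rejects or disposes
of never returns.

\paragraph{Outline}
Section~\ref{sec:mon} states the algorithm and proves its guarantee for general
parameters. Appendix~\ref{sec:params} evaluates this guarantee numerically. The
non-monotone result is stated in Section~\ref{sec:nonmon} and proved in
Appendix~\ref{sec:nonmon-proof}; the main theorem does not depend on it.

\section{$k$-Submodular Maximization}

\subsection{Monotone}\label{sec:mon}

\begin{algorithm}
\textbf{Parameters}: coefficients $g_a(i)$ for $a\in[k]$ and $i\in[n_a]$

start with $\bS=\zero$ and $\beta_1=\dots=\beta_k=0$

\textbf{for} $t=1,\dots,m$:

\quad record the weights $w_{t,b}=\Delta_{t,b}f(\bS)$ for all $b\in[k]$

\quad pick a part $a$ that maximizes $w_{t,a}-\beta_a$

\quad\textbf{if} $w_{t,a}\ge\beta_a$ (item $t$ is \emph{accepted}):

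\qquad if $|S_a|=n_a$, dispose of an item $s\in S_a$ of least weight $w_{s,a}$

\qquad add $t$ to $S_a$

\qquad list the weights in $S_a$, padded with zeros, as $u_1\ge\dots\ge u_{n_a}$

\qquad set $\beta_a=\sum_{i=1}^{n_a}g_a(i)\,u_i$

\textbf{return} $\bS$
\caption{The monotone algorithm of \citet{spaeh25}. Ties are broken
arbitrarily.}
\label{alg:mon}
\end{algorithm}

Algorithm~\ref{alg:mon} has one parameter $d_a\ge1$ for each part. With
$q_a=1+d_a/n_a$, its coefficients $g_a$ and the constants $Q_a$ in its
guarantee are
\[
g_a(i)=\frac{c_a}{n_a}\,q_a^{i-1},\qquad
c_a=\frac{1+d_a}{q_a^{n_a}-1},\qquad
Q_a=c_aq_a^{n_a}=\frac{1+d_a}{1-q_a^{-n_a}}.
\]

\paragraph{Intuition}
A greedy rule for a part of capacity $i$ would compare each new weight with
$u_i$. The threshold $\beta_a$ mixes these rules over $i=1,\dots,n_a$, and we
analyze each of them separately. Mixing the resulting bounds charges the $j$-th
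heaviest item of the final solution once through the final threshold and once
for each capacity $i\ge j$. The exponential coefficients make the total charge
per unit of weight the same for every $j$, namely $Q_a$.

\begin{table}[t]
\caption{The parameters of \citet{spaeh25} and the resulting guarantees.}
\label{tb:params}
\medskip
\centering
\begin{tabular}{ccccc}
\hline
$n_a$ & $1$ & $2$ & $3$ & $\ge4$\\
\hline
$d_a$ & $1$ & $1.0642$ & $1.0893$ & $1.1461$\\
$1/Q_a$ & $0.25$ & $0.27806\ldots$ & $0.28964\ldots$ &
$\ge0.3178\,(1-0.45/n_a)$\\
\hline
\end{tabular}
\end{table}

The following statement contains Theorem 3.1 of \citet{spaeh25}.

\begin{thm}\label{thm:mon}
Let $f$ be monotone and let $d_a\ge1$ for all $a$. The output of
Algorithm~\ref{alg:mon} satisfies $f(\bS)\ge f(\bS^*)/Q$, where
$Q=\max_aQ_a$. With the parameters in Table~\ref{tb:params}, we have
$1/Q\ge1/4$ for all budgets, and $1/Q\ge0.3178\,(1-0.45/\min_an_a)$ if
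$\min_an_a\ge4$.
\end{thm}

\paragraph{Analysis}
A superscript $(t)$ marks a value after iteration $t$, and values with no
superscript are final. Let $T_a$ be the set of all items ever accepted into
part $a$. Each item is accepted at most once, so $\bT=(T_1,\dots,T_k)$ is an
allocation. The weight of an allocation is
$w(\bX)=\sum_a\sum_{t\in X_a}w_{t,a}$. The \emph{surplus} of item $t$ is
$z_t=w_{t,a}-\beta_a^{(t-1)}\ge0$ if $t\in T_a$, and $z_t=0$ if $t$ is
rejected.

The first lemma replaces $f$ by the weights.

\begin{lem}\label{lem:linear}
We have
\[
f(\bS)-f(\zero)\ge w(\bS)\qquad\text{and}\qquad
f(\bS^*)-f(\zero)\le w(\bS^*)+w(\bT).
\]
\end{lem}

\begin{proof}
Build $\bS$ from $\zero$ by inserting its items in order of arrival. Just before
$t$ is inserted into part $a$, the allocation is $\preceq\bS^{(t-1)}$, because
disposed items never return. By orthant submodularity, the insertion gains at
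least $w_{t,a}$. This proves the first inequality.

For the second, turn $\bS^*$ into $\zero$ in two sweeps. For $t=1,\dots,m$,
delete $t$ from its part in $\bS^*$, if any, and insert it into its part in
$\bT$, if any. This produces $\bT$. Then delete the items of $\bT$ from last to
first. Whenever an item $t$ is deleted from a part $a$, the items
$1,\dots,t-1$ are placed as in $\bT$. The allocation $\bX$ left by the deletion
therefore satisfies $\bS^{(t-1)}\preceq\bX$, and the deletion lowers $f$ by
$\Delta_{t,a}f(\bX)\le w_{t,a}$. So the deletions lower $f$ by at most
$w(\bS^*)+w(\bT)$ in total. By monotonicity, the insertions do not lower it.
\end{proof}

The second lemma concerns a single part and uses no property of $f$.

\begin{lem}\label{lem:part}
For every part $a$, the threshold $\beta_a$ never decreases, and
\[
\sum_{t\in T_a}(w_{t,a}+z_t)+n_a\beta_a\le Q_a\sum_{t\in S_a}w_{t,a}.
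\]
\end{lem}

\begin{proof}
We drop the index $a$ from the weights, thresholds and parameters, except for
$Q_a$. Summing a geometric series gives, for every $j\in[n]$,
\begin{equation}\label{eq:tail}
d\sum_{i=j}^{n}g(i)=c\,(q^n-q^{j-1})=Q_a-n\,g(j).
\end{equation}
The case $j=1$ says that $d\sum_ig(i)=1+d$. In particular, $\sum_ig(i)>1$.

Let $u_1^{(t)}\ge\dots\ge u_n^{(t)}$ be the padded list of weights in the part,
which is initially zero. Accepting $t$ replaces the last entry by $w_t$, after
which the list is sorted again. Since
$w_t\ge\beta^{(t-1)}\ge u_n^{(t-1)}\ge0$, no $u_i$ decreases, and neither does
$\beta$.

Fix a rank $i\in[n]$. After $t$ is accepted, the list contains $w_t$ along with
its previous $i-1$ largest entries. Hence the sum of its $i$ largest entries
grows by at least $w_t-u_i^{(t-1)}$. Over the whole stream,
\begin{equation}\label{eq:rank}
\sum_{t\in T_a}\bigl(w_t-u_i^{(t-1)}\bigr)\le u_1+\dots+u_i .
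\end{equation}
Multiply \eqref{eq:rank} by $d\,g(i)$, add over $i\in[n]$, and apply
\eqref{eq:tail}:
\[
\sum_{t\in T_a}\bigl((1+d)\,w_t-d\,\beta^{(t-1)}\bigr)
\le\sum_{j=1}^n\bigl(Q_a-n\,g(j)\bigr)u_j
=Q_a\sum_{t\in S_a}w_t-n\beta .
\]
The summand on the left equals $w_t+dz_t$, which is at least $w_t+z_t$.
\end{proof}

\begin{proof}[Proof (Theorem~\ref{thm:mon})]
For every item $t$ and part $b$, the algorithm's choice of part gives
$w_{t,b}\le z_t+\beta_b^{(t-1)}\le z_t+\beta_b$. Adding this over the feasible
allocation $\bS^*$ yields $w(\bS^*)\le\sum_tz_t+\sum_an_a\beta_a$. By
Lemmas~\ref{lem:linear} and~\ref{lem:part},
\[
f(\bS^*)-f(\zero)\le w(\bT)+\sum_tz_t+\sum_an_a\beta_a
\le Q\,w(\bS)\le Q\bigl(f(\bS)-f(\zero)\bigr).
\]
As $Q\ge1$ and $f(\zero)\ge0$, we get $f(\bS^*)\le Qf(\bS)$. The numerical
bounds on $1/Q$ are checked in Appendix~\ref{sec:params}.
\end{proof}

\paragraph{Comparison to previous work}
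The algorithm, its parameters, and the three inequalities being combined (a
lower bound on $f(\bS)$, an upper bound on $f(\bS^*)$, and a bound for each
part) are those of \citet{spaeh25}. The surpluses and thresholds are the dual
variables of \citet{feldman09}. Lemma~\ref{lem:linear} is the known
interpolation argument, arranged so that it needs no case analysis.

The new step is the proof of Lemma~\ref{lem:part}. The analyses of
\citet{feldman09}, \citet{dvorak14} and \citet{spaeh25} all bound
$\beta^{(t)}-\beta^{(t-1)}$ in terms of the new weight, the disposed weight and
the old threshold, and then compare the changes in a primal and a dual
objective. The move-to-front argument of \citet{dvorak14} would shorten that
bound in the present setting too. Our proof skips both steps. It uses only
\eqref{eq:rank}, which for $i=n$ is the usual accounting for the greedy rule.
In spirit it is close to the analyses by weight level, but it is a finite sum
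over ranks and needs no integration.

The proof also does not rely on the coefficients being exponential. For any
non-negative coefficients with sum $1+1/d_a$, where $d_a\ge1$, it gives the
same guarantee with
\[
Q_a=\max_{j\in[n_a]}\Bigl\{n_a\,g_a(j)+d_a\sum_{i\ge j}g_a(i)\Bigr\}.
\]
For example, the uniform coefficients $g_a(i)=2/n_a$ give $Q_a=4$.

\subsection{Non-Monotone}\label{sec:nonmon}

For general $f$ and $k\ge2$, \citet{spaeh25} change one line of
Algorithm~\ref{alg:mon}. They pick the part $a$ that maximizes $w_{t,a}-p_a$,
where
\[
p_a=\beta_a+\min_{b\ne a}\beta_b .
\]
The acceptance test $w_{t,a}\ge\beta_a$ and the updates stay the same. Our two
lemmas also give their Theorem 3.2.

\begin{thm}\label{thm:nonmon}
Suppose that $\max_an_a\le\frac12\sum_an_a$ and that $d_a\ge1$ for all $a$. For
every non-negative $k$-submodular $f$, the modified algorithm satisfies
$f(\bS)\ge f(\bS^*)/(2Q)$, with $Q$ as in Theorem~\ref{thm:mon}.
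\end{thm}

\section*{Conclusion}

The guarantee of \citet{spaeh25} follows from two sweeps over the items, one
inequality per rank, and a geometric sum. \textbf{Limitations:} We do not
improve the limiting ratio $0.3178$. We also do not revisit their results for
knapsack constraints, for non-monotone objectives under a partition matroid, or
for non-monotone objectives with one dominant budget.

\appendix

\section{Omitted Analyses}

\subsection{Setting the Parameters}\label{sec:params}

Recall that $1/Q_a=(1-x)/(1+d)$, where $x=(1+d/n)^{-n}$, $n=n_a$ and $d=d_a$.
Substituting $n=1,2,3$ gives the first three entries of
Table~\ref{tb:params}, all of which are at least $1/4$.\footnote{For $n_a=2$,
\citet{spaeh25} list $0.2781$, which is the same quantity rounded to four
places. The rounding does not affect their overall guarantee, which is $1/4$
when $\min_an_a\le3$.}

For the last entry, the inequality $\ln(1+y)\ge y-y^2/2$ for $y\ge0$ gives
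$e^{-d}/x\ge e^{-d^2/(2n)}\ge1-d^2/(2n)$. Thus $x\le e^{-d}+xd^2/(2n)$.
Bernoulli's inequality gives $x\le1/(1+d)$, and so
\[
\frac1{Q_a}\ge\frac{1-e^{-d}}{1+d}-\frac1{2n}\Bigl(\frac d{1+d}\Bigr)^2 .
\]
For $d=1.1461$ we have $e^{-d}<0.3179$, and the right side is at least
$0.3178-0.143/n\ge0.3178\,(1-0.45/n)$. This bound increases with $n$ and
exceeds $1/4$ for $n\ge4$, which completes the proof of
Theorem~\ref{thm:mon}.

\subsection{Non-Monotone $k$-Submodular Maximization}\label{sec:nonmon-proof}

\begin{proof}[Proof (Theorem~\ref{thm:nonmon})]
Lemma~\ref{lem:part} and the first inequality of Lemma~\ref{lem:linear} use
neither monotonicity nor the rule for picking a part, so they still hold. Two
steps need to be adjusted.

First, an insertion in the first sweep may now lower $f$. Suppose that $t$ is
inserted into part $a$ of $\bX\succeq\bS^{(t-1)}$, and let $b\ne a$ minimize
$\beta_b^{(t-1)}$. When $t$ arrived, we had $p_b\le\beta_b+\beta_a=p_a$. Since
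the algorithm picked $a$, it follows that $w_{t,b}\le w_{t,a}$. By pairwise
monotonicity and orthant submodularity, the insertion lowers $f$ by
\[
-\Delta_{t,a}f(\bX)\le\Delta_{t,b}f(\bX)\le w_{t,b}\le w_{t,a}.
\]
The sweeps therefore give $f(\bS^*)-f(\zero)\le w(\bS^*)+2w(\bT)$.

Second, if the algorithm picks $a$ for item $t$, then every part $b$ satisfies
\[
w_{t,b}-p_b^{(t-1)}\le w_{t,a}-p_a^{(t-1)}\le w_{t,a}-\beta_a^{(t-1)}\le z_t .
\]
Each $p_b$ is non-negative and non-decreasing, so
$w(\bS^*)\le\sum_tz_t+\sum_bn_bp_b$. Number the parts so that the final
thresholds satisfy $\beta_1\le\dots\le\beta_k$, and let $r=\sum_bn_b$. Since
$n_1\le r-n_1$,
\[
\sum_bn_b(p_b-\beta_b)=n_1\beta_2+(r-n_1)\beta_1
\le n_1\beta_1+(r-n_1)\beta_2\le\sum_bn_b\beta_b .
\]
Combining these bounds with Lemma~\ref{lem:part},
\[
f(\bS^*)-f(\zero)\le2w(\bT)+\sum_tz_t+2\sum_bn_b\beta_b
\le2Q\,w(\bS)\le2Q\bigl(f(\bS)-f(\zero)\bigr).
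\]
As before, this implies $f(\bS^*)\le2Qf(\bS)$.
\end{proof}

\end{document}
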